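\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{An elementary classification of solutions of a Monge-Amp\`ere equation with an isolated singularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J\"orgens and Jin-Xiong that every generalized solution of $\det\nabla^2u=1$ in $\R^n\setminus\{0\}$ is radial up to a unimodular affine equivalence. It rests on a monotonicity formula which follows from the Cauchy-Schwarz inequality and holds for nonsmooth solutions. We use no asymptotic expansion at infinity and no regularity theory. The J\"orgens-Calabi-Pogorelov theorem is not assumed, and is obtained as a special case.
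\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$. The operator $\det\nabla^2$ is invariant under adding an affine function and under composing with an affine map of determinant one. Two functions related by these operations are called \emph{unimodular affine equivalent}.

Up to this equivalence, the equation $\det\nabla^2u=1$ has a single convex solution on the whole of $\R^n$, namely $\frac12|x|^2$. For smooth solutions this is due to J\"orgens \cite{J} when $n=2$, to Calabi \cite{C} when $n\le5$, and to Pogorelov \cite{P} in general; see also Cheng-Yau \cite{CY}. Caffarelli removed the smoothness assumption, and Caffarelli-Li \cite{CL} found the expansion at infinity of solutions in exterior domains.

When one point is deleted, a family of radial solutions $w_c(|x|)$ appears, where
\[
w_c(r)=\int_0^r(\tau^n+c)^{\frac1n}\,\ud\tau,\qquad c\ge0.
\]
J\"orgens \cite{J2} showed that there are essentially no others in the plane, and Jin-Xiong \cite{JX} proved this in all dimensions. The purpose of this paper is to give a simpler proof of their theorem.

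We write $|E|$ for the Lebesgue measure of $E$, $B_r$ for the ball of radius $r$ about $0$, and $\omega_n=|B_1|$. The Monge-Amp\`ere measure of a convex function $u$ is $\M u(E)=|\pa u(E)|$, where $\pa u$ is the subdifferential. A locally convex function $u$ is a \emph{generalized solution} of $\det\nabla^2u=\nu$ if $\M u=\nu$ locally.

\begin{thm}[{\cite[Theorem 1.1]{JX}}]\label{thm:main}
Every generalized solution of
\be\label{eq:main}
\det\nabla^2u=1\quad\mbox{in }\R^n\setminus\{0\}
\ee
is unimodular affine equivalent to $w_c(|x|)$ for some $c\ge0$.
\end{thm}

The proof will give $c=|\pa u(0)|/\omega_n$, so the J\"orgens-Calabi-Pogorelov theorem for generalized solutions is included as the case $c=0$.

The argument in \cite{JX} is a comparison with $w_c$, and its weight is carried by the expansion of \cite{CL}, which in turn depends on the interior regularity theory of the equation. The more recent treatment of the asymptotics by Jin-Tu-Xiong \cite{JTX} also uses that theory. We replace all of this by one monotone quantity.

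Call a convex function $u:\R^n\to\R$ a \emph{normalized solution of mass $a\ge0$} if
\[
\det\nabla^2u=1+a\delta_0\ \mbox{ in }\R^n,\qquad u\ge u(0)=0,\qquad \lim_{|x|\to\infty}u(x)=\infty .
\]
For such $u$ and $t>0$, set
\[
V_u(t)=|\{x:\ x\cdot\nabla u(x)\le t\}|,\qquad \Theta_u(t)=\frac{V_u(t)\,(V_u(t)+a)}{t^n}.
\]

\begin{thm}\label{thm:mono}
Let $u$ be a normalized solution of mass $a$. Then $\Theta_u$ is nonincreasing. If it is constant, then $\Theta_u\equiv\omega_n^2$ and $u(x)=w_c(|Ax|)$, where $c=a/\omega_n$ and $A$ is a matrix with $\det A=1$.
\end{thm}

Theorem \ref{thm:main} follows quickly. For a suitable normalization, the Blaschke-Santal\'o inequality applied to $\pa u(0)$ gives $\Theta_u(0+)\le\omega_n^2$. A blow-down limit of $u$ has constant $\Theta$, and so $\Theta_u(\infty)=\omega_n^2$. Hence $\Theta_u$ is constant.

Several ideas come from earlier work. For $a=0$, the function $\sqrt{\Theta_u}$ is the monotone quantity of Collins-Tong \cite[Theorem 3.1]{CT} with unit densities; see also Yuan \cite{Y}. Their proof goes through smooth approximation and regularity theory. What we add is the factor $V_u+a$, which makes the nonhomogeneous solutions $w_c$ cases of equality, and a proof that needs only convexity along rays.

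The closest work in strategy is that of Mooney-Sen \cite{MS} in the plane and of Jin-Mooney-Sen-Tu-Xiong \cite{JMSTX} in all dimensions. The latter classify solutions of $\det\nabla^2v=v^q$, $0<q<n$, by the same three steps: an upper bound from an affine isoperimetric inequality, a blow-down, and the equality case of a monotonicity formula. Their formula is a different one, and it allows general right-hand sides $f(v)$, constants included. It requires the solution to be $C^1$ and strictly convex, it is derived from Minkowski's inequality for the level sets, and its equality case invokes the Blaschke-Deicke theorem \cite{D}. Our formula needs no regularity, and the weak form of the Blaschke-Deicke theorem that we use is proved directly in Proposition \ref{prop:homog}. That proof is an integral version of Brickell's argument \cite{B}, with translations in place of derivatives as in Kolesnikov \cite{K}.

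Section \ref{sec:prelim} lists the textbook facts that we quote and extends $u$ across the origin. Theorem \ref{thm:mono} is proved in Section \ref{sec:mono}, and Theorem \ref{thm:main} in Section \ref{sec:class}.

\section{Convex functions and the singular point}\label{sec:prelim}

We use the following facts. Here $f$ is a convex function and $f^*$ is its Legendre transform.

\begin{itemize}
\item[(F1)] (Alexandrov's theorem; see \cite[\S6.4]{EG} and \cite[\S4 and Appendix]{M}.) Almost everywhere in the interior of its domain, $f$ is twice differentiable, in the sense that $\pa f(z)=\nabla f(x)+\nabla^2f(x)(z-x)+o(|z-x|)$ as $z\to x$. The absolutely continuous parts of the distributional Hessian and of $\M f$ have densities $\nabla^2f$ and $\det\nabla^2f$.

\item[(F2)] (\cite[Chapter 1]{G}, \cite[\S24]{R}.) If convex functions $f_k:\R^n\to\R$ converge to $f$ locally uniformly, then $\nabla f_k\to\nabla f$ a.e.\ and $\M f_k\to\M f$ weakly.

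\item[(F3)] (Alexandrov's estimate, \cite[Theorem 1.4.2]{G}.) If $\Omega$ is a bounded convex domain, $f\in C(\overline\Omega)$, and $f=0$ on $\pa\Omega$, then
\[
|f(x)|^n\le C(n)\,(\operatorname{diam}\Omega)^{n-1}\operatorname{dist}(x,\pa\Omega)\,\M f(\Omega).
\]

\item[(F4)] (John's lemma and the Blaschke-Santal\'o inequality, \cite[Chapter 10]{S}.) Every convex body $K$ has a linear image lying between concentric balls of radii $r$ and $nr$, for some $r>0$. If the centroid of $K$ is $0$, then $|K||K^\circ|\le\omega_n^2$, where $K^\circ=\{x:\ x\cdot y\le1\mbox{ for all }y\in K\}$.
\end{itemize}

Let $f$ be finite on $\R^n$. Since $\pa f^*$ is the inverse of $\pa f$, the measure $\M f$ is the image under $\nabla f^*$ of Lebesgue measure on $\{f^*<\infty\}$. Moreover $\nabla f(\nabla f^*(y))=y$ wherever the left side is defined. Thus (F1) gives, for Borel functions $G\ge0$,
\be\label{eq:area}
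\int_{\R^n}G(\nabla f)\det\nabla^2f\,\ud x\le\int_{\R^n}G\,\ud y.
\ee
If $u$ is a normalized solution of mass $a$ and $v=u^*$, then $\{v=0\}=\pa u(0)$, and the same description of $\M u$ gives
\be\label{eq:change}
|\{v=0\}|=a,\qquad \int_{\{0<v<\infty\}}G(y)\,\ud y=\int_{\R^n}G(\nabla u(x))\,\ud x.
\ee
In particular, preimages of null sets under $\nabla u$ are null. So for a.e.\ $x$ the function $v$ is twice differentiable at $y=\nabla u(x)$, and
\be\label{eq:inverse}
\det\nabla^2u(x)=1,\qquad\nabla v(y)=x,\qquad\nabla^2v(y)=(\nabla^2u(x))^{-1}.
\ee
Finally, if $t>0$ and $T$ is a matrix with $\det T=t^{n/2}$, a change of variables shows that
\be\label{eq:scaling}
\tilde u(x)=\frac{u(Tx)}{t}\ \mbox{ is a normalized solution of mass }at^{-n/2},\quad\Theta_{\tilde u}(s)=\Theta_u(ts).
\ee

\begin{prop}\label{prop:extend}
A generalized solution of \eqref{eq:main} extends to a convex function on $\R^n$ with $\det\nabla^2u=1+a\delta_0$, where $a=|\pa u(0)|$.
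\end{prop}

\begin{proof}
Let $\ell$ be an affine function supporting $u$ locally at some $x\ne0$. Since $u$ is convex on every segment that misses $0$, we have $\ell(z)\le u(z)$ whenever $0\notin[x,z]$. Such $z$ are dense because $n\ge2$, so $\ell\le u$ in $\R^n\setminus\{0\}$. The supremum of all these $\ell$ is convex and equals $u$ away from $0$, hence is also finite at $0$. Its Monge-Amp\`ere measure is Lebesgue measure away from $0$, and gives $\{0\}$ the mass $|\pa u(0)|$.
\end{proof}

\section{A monotonicity formula}\label{sec:mono}

\subsection{Homogeneous solutions}

The next proposition is needed for the equality case of Theorem \ref{thm:mono}. A reader willing to quote the J\"orgens-Calabi-Pogorelov theorem for generalized solutions may skip it.

\begin{prop}\label{prop:homog}
Let $U$ be a normalized solution of mass $0$ with $U(\lambda x)=\lambda^2U(x)$ for all $\lambda>0$. Then $U(x)=\frac12|Ax|^2$ for some $A$ with $\det A=1$.
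\end{prop}

\begin{proof}
Both $U$ and $W=U^*$ are comparable to $|x|^2$, and their gradients are $O(|x|)$. Euler's identity gives $W(\nabla U)=x\cdot\nabla U-U=U$, so $\int e^{-W}=\int e^{-U}$ by \eqref{eq:change}. Write $H=\nabla^2U(x)$ and $H_h=\nabla^2U(x+h)$ for $h\in\R^n$.

\medskip
\emph{Step 1.} We claim that
\be\label{eq:small}
\int_{\R^n}\big(\tr(H^{-1}H_h)-n\big)e^{-U}\,\ud x\le o(|h|^2)\quad\mbox{as }h\to0.
\ee
For $\va>0$, apply \eqref{eq:area} with $f=U+\va U(\cdot+h)$ and $G=e^{-W}$. Put $W_\va=W(\nabla U(x)+\va\nabla U(x+h))$. Since $\det(H+\va H_h)\ge1+\va\tr(H^{-1}H_h)$, we obtain
\[
\int\tr(H^{-1}H_h)\,e^{-W_\va}\le\int\frac{e^{-U}-e^{-W_\va}}{\va}\le\int\frac{W_\va-U}{\va}\,e^{-U}.
\]
Let $\va\to0$, using Fatou's lemma on the left and dominated convergence on the right. By \eqref{eq:inverse} and Euler's identity at $x+h$,
\[
\int\tr(H^{-1}H_h)\,e^{-U}\le\int x\cdot\nabla U(x+h)\,e^{-U}=2F(h)-h\cdot\nabla F(h),
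\]
where $F(h)=\int U(x+h)e^{-U(x)}\,\ud x$. The gradient
\[
\nabla F(h)=\int\nabla U(x)\,e^{-U(x-h)}\,\ud x
\]
vanishes at $h=0$, and is differentiable there by dominated convergence. Hence the quadratic terms cancel and $2F(h)-h\cdot\nabla F(h)=2F(0)+o(|h|^2)$. An integration by parts gives $2F(0)=\int x\cdot\nabla U\,e^{-U}=n\int e^{-U}$, which proves \eqref{eq:small}.

\medskip
\emph{Step 2.} Fix $\xi\ne0$ and let $g=(\xi^TH\xi)^{1/2}$, which is in $L^2_{loc}$ by (F1). Let $\lambda_1^2,\dots,\lambda_n^2$ be the eigenvalues of $H^{-1}H_h$, with $\lambda_i>0$. Their product is $1$, so $\sum\lambda_i\ge n$. Since $g(x+h)/g(x)$ lies between $\min\lambda_i$ and $\max\lambda_i$,
\[
\Big(\frac{g(x+h)}{g(x)}-1\Big)^2\le\sum_i(\lambda_i-1)^2\le\sum_i\lambda_i^2-n=\tr(H^{-1}H_h)-n.
\]
By \eqref{eq:small} and the Cauchy-Schwarz inequality, $\int_{B_R}|g(x+h)-g(x)|\,\ud x=o(|h|)$ for every $R$. So the distributional gradient of $g$ is zero. As $\xi$ is arbitrary, $H$ equals a constant matrix $A^TA$ a.e., with $\det A=1$.

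Let $Q=\frac12|Ax|^2$. The singular part of the Hessian of $U$ is nonnegative, so $U-Q$ is convex. Being homogeneous of degree two, it is nonnegative. Therefore $W\le Q^*$ and
\[
\int e^{-U}\le\int e^{-Q}=\int e^{-Q^*}\le\int e^{-W}=\int e^{-U},
\]
which forces $U=Q$.
\end{proof}

\subsection{Monotonicity and the case of equality}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
\emph{Step 1.} An inequality in polar coordinates.

Let $f$ be either $u$ or $v=u^*$. In both cases $f:\R^n\to[0,\infty]$ is convex, is finite near $0$, vanishes at $0$, and tends to infinity at infinity. For $r>0$ and $\theta\in\Sn$, let $\psi_f(r\theta)=r\,\pa_r^+f(r\theta)$, where $\pa_r^+$ is the right derivative, and let $\psi_f=\infty$ where $f=\infty$. Almost everywhere in $\{f<\infty\}$,
\[
\psi_f=x\cdot\nabla f,\qquad q_f:=r\,\pa_r\psi_f=\psi_f+x^T\nabla^2f\,x.
\]
Convexity along rays gives
\be\label{eq:psi}
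f(x)\le\psi_f(x)\le f(2x),\qquad\psi_f(\lambda x)\ge\lambda\psi_f(x)\quad\mbox{for }\lambda\ge1.
\ee
Hence, for each $t>0$, the radius $\rho(t,\theta)=\sup\{r:\psi_f(r\theta)\le t\}$ lies between two positive constants, and $\rho(t,\theta)\le\rho(\lambda t,\theta)\le\lambda\rho(t,\theta)$ for $\lambda\ge1$. So $\rho$ is locally Lipschitz in $t$, uniformly in $\theta$. The volume $V_f(t)=|\{\psi_f\le t\}|$ is therefore positive and locally Lipschitz, with
\[
V_f=\frac1n\int_{\Sn}\rho^n\,\ud\theta,\qquad V_f'=\int_{\Sn}\rho^{n-1}\pa_t\rho\,\ud\theta\quad\mbox{for a.e. }t.
\]
On each ray, $\psi_f$ is strictly increasing where it is positive and finite, and $\rho(\cdot,\theta)$ is its inverse, continued by constants across the jumps. Thus $\pa_r\psi_f=1/\pa_t\rho$ at $r=\rho(t,\theta)$ whenever $\pa_t\rho>0$. For $0<t_1<t_2$, the substitution $r=\rho(t,\theta)$ and the Cauchy-Schwarz inequality on $\Sn$ give
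\be\label{eq:polar}
\int_{\{t_1<\psi_f\le t_2\}}\frac{\ud x}{q_f}=\int_{t_1}^{t_2}\!\int_{\Sn}\rho^{n-2}(\pa_t\rho)^2\,\ud\theta\,\ud t\ \ge\ \int_{t_1}^{t_2}\frac{(V_f')^2}{nV_f}\,\ud t.
\ee
If equality holds, then $\pa_t\rho/\rho=V_f'/(nV_f)$ a.e.\ in $(t_1,t_2)\times\Sn$.

\medskip
\emph{Step 2.} Monotonicity.

Write $\psi=\psi_u$, $V=V_u$, $y=\nabla u(x)$ and $H=\nabla^2u(x)$. By \eqref{eq:inverse}, for a.e.\ $x$,
\[
\psi_v(y)=\psi(x)=x\cdot y,\qquad q_u(x)=\psi+x^THx,\qquad q_v(y)=\psi+y^TH^{-1}y.
\]
Since $\psi_v=0$ a.e.\ in $\{v=0\}$, it follows from \eqref{eq:change} that $V_v=V+a$. Where $\psi>0$, the Cauchy-Schwarz inequality $(x^THx)(y^TH^{-1}y)\ge\psi^2$ can be rewritten as
\[
\frac1{q_u(x)}+\frac1{q_v(y)}\le\frac1{\psi(x)}.
\]
Add the inequalities \eqref{eq:polar} for $u$ and for $v$, changing variables in the second by \eqref{eq:change}. We get
\be\label{eq:key}
\int_{t_1}^{t_2}\frac{(V')^2}{n}\Big(\frac1V+\frac1{V+a}\Big)\,\ud t\le\int_{\{t_1<\psi\le t_2\}}\frac{\ud x}{\psi}=\int_{t_1}^{t_2}\frac{V'}{t}\,\ud t.
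\ee
As $t_1,t_2$ are arbitrary and $V'\ge0$,
\[
(\log\Theta_u)'=\frac{V'}V+\frac{V'}{V+a}-\frac nt\le0\quad\mbox{a.e.}
\]
Since $\log\Theta_u$ is locally Lipschitz, $\Theta_u$ is nonincreasing.

\medskip
\emph{Step 3.} The case of equality.

Suppose that $\Theta_u\equiv\kappa^2$ with $\kappa>0$. Put $c=a/\kappa$ and $R(t)=(V(t)/\kappa)^{1/n}$, so that
\[
t=R\,(R^n+c)^{\frac1n}=R\,w_c'(R).
\]
Equality holds in \eqref{eq:key}, and hence in \eqref{eq:polar} for $f=u$. So for a.e.\ $\theta$ we have $\rho(t,\theta)=R(t)/N(\theta)$ for all $t$, with $N(\theta)>0$. Inverting this relation gives $\psi(r\theta)=rN(\theta)\,w_c'(rN(\theta))$, that is, $u(r\theta)=w_c(rN(\theta))$. The continuous function $N:=w_c^{-1}\circ u$ is therefore homogeneous of degree one on almost every ray, and so on every ray. It is positive away from $0$ because $u$ tends to infinity.

As $\lambda\to\infty$, $\lambda^{-2}u(\lambda x)\to\frac12N(x)^2$ locally uniformly. By \eqref{eq:scaling} and (F2), the limit is a normalized solution of mass $0$. Proposition \ref{prop:homog} gives $N(x)=|Ax|$ with $\det A=1$. Finally $V=|\{N\le R\}|=\omega_nR^n$, so $\kappa=\omega_n$.
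\end{proof}

\section{Classification of global solutions}\label{sec:class}

\subsection{The limit at infinity}

The compactness below comes from the usual normalization of sections; compare \cite{CL,G}.

\begin{prop}\label{prop:infinity}
Let $u$ be a normalized solution of mass $a$ with $\Theta_u\le\omega_n^2$. Then $\Theta_u(t)\to\omega_n^2$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $S_t=\{u<t\}$. By \eqref{eq:psi}, $\frac12S_t\subset\{\psi_u\le t\}$, so $|S_t|\le2^nV_u(t)\le2^n\omega_nt^{n/2}$. By John's lemma there is a matrix $T_t$ with $\det T_t=t^{n/2}$ such that $T_t^{-1}S_t$ lies between concentric balls of radii $r$ and $nr$. The volume bound gives $r\le2$.

Let $u_t(x)=u(T_tx)/t$, where $t$ is so large that $at^{-n/2}\le1$. The set $\{u_t<1\}=T_t^{-1}S_t$ contains $0$, has diameter at most $4n$, and has $\M u_t$-measure at most $2^n\omega_n+1$. By (F3) applied to $u_t-1$, there is $\delta=\delta(n)>0$ such that
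\be\label{eq:sections}
\{u_t<1/2\}+B_\delta\subset\{u_t<1\}\subset B_{4n}.
\ee
Hence $\gamma S_{t/2}\subset S_t$ for all large $t$, where $\gamma=1+\frac{\delta}{4n}$. Iterating gives $\gamma^jS_t\subset S_{2^jt}$ for $j\ge0$. Together with \eqref{eq:sections} and convexity, this shows that
\[
0\le u_t<2^j\ \mbox{ in }B_{\gamma^j\delta},\qquad u_t(x)\ge\frac{|x|}{4n}\ \mbox{ for }|x|\ge4n.
\]
So along some sequence $t_k\to\infty$, the functions $u_{t_k}$ converge locally uniformly in $\R^n$. By (F2) and \eqref{eq:scaling}, the limit $U$ is a normalized solution of mass $0$.

Fix $s>0$. The sets $\{\psi_{u_{t_k}}\le s\}\subset\{u_{t_k}\le s\}$ are uniformly bounded, $\psi_{u_{t_k}}\to\psi_U$ a.e., and $\{\psi_U=s\}$ is null because it meets each ray at most once. Hence $V_{u_{t_k}}(s)\to V_U(s)$. By \eqref{eq:scaling} and monotonicity,
\[
\Theta_U(s)=\lim_{k\to\infty}\Theta_u(t_ks)=\lim_{t\to\infty}\Theta_u(t).
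\]
Thus $\Theta_U$ is constant, and its value is $\omega_n^2$ by Theorem \ref{thm:mono}.
\end{proof}

\subsection{Radial symmetry}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:extend}, $u$ is convex in $\R^n$ and $\det\nabla^2u=1+a\delta_0$, where $a=|K|$ and $K=\pa u(0)$. We first make $u$ a normalized solution with $\Theta_u(0+)\le\omega_n^2$.

\medskip
Case 1: $a>0$. After subtracting an affine function, we may assume that $u(0)=0$ and that the convex body $K$ has centroid $0$. Then $u(x)\ge\max_{y\in K}x\cdot y$, so $u$ is normalized. Moreover $\{\psi_u\le t\}\subset\{u\le t\}\subset tK^\circ$. By the Blaschke-Santal\'o inequality,
\[
\Theta_u(0+)\le\lim_{t\to0}|K^\circ|\big(t^n|K^\circ|+|K|\big)=|K||K^\circ|\le\omega_n^2.
\]

Case 2: $a=0$. The equation is now translation invariant. By (F1), we may move the origin to a point where $u$ is twice differentiable with a Hessian $H$ of determinant $1$, and subtract the tangent plane there. Then $\psi_u(x)=x^THx+o(|x|^2)$ as $x\to0$. So $0$ is a strict minimum point, and $u$ is normalized by convexity. The sets $\{\psi_u\le t\}$ shrink to $0$ as $t\to0$, and their volume is $(\omega_n+o(1))\,t^{n/2}$. Hence $\Theta_u(0+)=\omega_n^2$.

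\medskip
In both cases $\Theta_u$ is nonincreasing and at most $\omega_n^2$, and by Proposition \ref{prop:infinity} it tends to $\omega_n^2$ at infinity. It is therefore constant, and Theorem \ref{thm:mono} gives $u(x)=w_c(|Ax|)$ with $c=a/\omega_n$ and $\det A=1$.
\end{proof}

\end{document}
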